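\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Exact Mass Dependence of Heavy Sea Quark Contributions\\
to the First Moment of $g_1$}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate the spin-one projection of polarized photon-gluon fusion for
arbitrary photon virtuality, gluon virtuality and quark mass. It determines
the heavy quark contribution to the first moment of $g_1$ without a model or
a cutoff. For all $Q^2/m^2$ we obtain the $O(\alpha_s^2)$ term in closed
form, the terms $C_FT_F^{j}\alpha_s^{j+1}$ of every order as explicit
convergent integrals, and the coefficient of the leading power correction in
closed form.
\end{abstract}

\section{Introduction}

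Heavy quarks enter the spin structure function $g_1$ of the nucleon through
the fusion process $\gamma^*(q)g(p)\to h\bar h$. The first moment of this
process is controlled by a cancellation between the axial anomaly
\cite{anomaly} and a term which depends on the quark mass $m$. For a gluon of
virtuality $P^2$, probed at $Q^2\gg P^2,m^2$, it is \cite{bnt,bbs}
\begin{equation}
\int_0^1dx\,g_1^{\gamma^*g}=-\frac{\alpha_s}{2\pi}
\left[1-\lambda\!\left(\frac{P^2}{m^2}\right)\right],\qquad
\lambda(\rho)=\int_0^1\frac{dy}{1+\rho\,y(1-y)} .
\label{old}
\end{equation}
A real gluon gives zero, so the heavy quark moment $\Gamma_h$ of a nucleon
depends on how far its gluons are off shell. Bass, Brodsky and Schmidt
\cite{bbs} estimated $\Gamma_h$, and an effective number of flavors, by
folding the box graph with model spectra of extrinsic and intrinsic gluons in
the range $0.3~{\rm GeV}^2<P^2<Q^2$.

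Much is now known without a model. For $Q^2\gg m^2$, $\Gamma_h$ follows from
the massless Ellis-Jaffe coefficient \cite{larin,lrv} and the decoupling of
the heavy axial current \cite{manohar,ck,bcst}. At finite $Q^2/m^2$ the
$O(\alpha_s^2)$ coefficient functions are known numerically \cite{hs}. The
pure singlet one, which governs $\Gamma_h$, is also known analytically in $x$
space, in terms of iterated integrals over an alphabet that includes elliptic
letters \cite{brs}. Analytic moments with exact mass dependence have been
found at this order for the non-singlet sum rules \cite{bfd} and for $F_2$
and $F_L$ \cite{kms}. To our knowledge, the terms beyond this order are
available only for $Q^2\gg m^2$. This applies to the three-loop corrections
\cite{three}, including those with two masses \cite{twomass}. It also applies
to the intrinsic correction of order $\Lambda_{\rm QCD}^2/m^2$
\cite{pst,fpg}. For charm, much of the accessible range of $Q^2$ lies outside
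this limit.

What replaces Eq.~(\ref{old}) when $Q^2$, $P^2$ and $m^2$ are comparable? We
shall show that the appropriate quantity is the spin-one projection
$K(Q^2,P^2)$ of the box graph, and we calculate it exactly in Section 2. In
Section 3 we derive three results from it, each valid for all $Q^2/m^2$:
\begin{enumerate}
\item[(a)] the complete $O(\alpha_s^2)$ value of $\Gamma_h$, which reduces to
classical polylogarithms, Eq.~(\ref{F});
\item[(b)] the complete $C_FT_F^2$ term at three loops, including the
two-mass graphs, and its analogue at every higher order,
Eq.~(\ref{allorders});
\item[(c)] the coefficient of the leading power correction, which is an
elementary function, Eq.~(\ref{G}).
\end{enumerate}
Result (a) is the first moment of the function calculated in \cite{brs},
obtained here by an independent method. Results (b) and (c) are not contained
in the two-loop or the asymptotic calculations. We do not calculate the other
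three-loop color structures. We also require $m\gg\Lambda_{\rm QCD}$, which
excludes the strange quark.

The transition region $Q^2\sim4m_c^2$ will be covered by measurements of
polarized charm production at the Electron-Ion Collider \cite{eic}.

\section{Virtual gluons and $g_1$}

Let $g_{1,2}^h$ be the parts of the structure functions in which both photons
couple to the heavy flavor, of charge $e_h$. We define $\Gamma_h$ by the
first Nachtmann moment,
\begin{equation}
\frac{e_h^2}{2}\,\Gamma_h=\int_0^1dx\,\frac{\xi^2}{x^2}\left[
\left(\frac x\xi-\frac{M_N^2x\xi}{9Q^2}\right)g_1^h
-\frac{4M_N^2x^2}{3Q^2}\,g_2^h\right],
\end{equation}
where $\xi=2x/(1+\sqrt{1+4M_N^2x^2/Q^2})$. At leading power this is the
ordinary first moment. With the usual assumption of unsubtracted dispersion
relations, it receives contributions only from operators of spin one
\cite{nachtmann}.

In Euclidean space we isolate these operators by contracting the Compton
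amplitude with $\epsilon_{\mu\nu\tau\sigma}q_\tau$ and averaging over the
direction of $q$. The result is a vector, so operators of any other spin drop
out. We now apply this projection to the box graph.

A constant chiral rotation turns the mass into a fifth component of the quark
momentum, with Dirac matrix $\gamma_5$. We therefore introduce the
five-vectors
\begin{equation}
L_0=(l,m),\quad L_1=L_0+q,\quad L_2=L_0+p,\quad L_3=L_0+q+p .
\end{equation}
The propagators are $L_i/D_i$, where $D_i=L_i^2$ and slashes are understood.
Let $\Pi_{\mu\nu\alpha\beta}$ be the loop trace, summed over its six
orderings and integrated with $\int_l=\int d^4l/\pi^2$. The photon enters at
$\nu$ and leaves at $\mu$. The gluon enters at $\beta$ and leaves at
$\alpha$. Parity allows just one tensor structure after the projection, and
we define $K$ by
\begin{equation}
\av{\epsilon_{\mu\nu\tau\sigma}q_\tau\Pi_{\mu\nu\alpha\beta}}_q
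=-24\,K(Q^2,P^2)\,\epsilon_{\alpha\beta\tau\sigma}p_\tau .
\label{defK}
\end{equation}
The massive loop is analytic at $p=0$, and by gauge invariance it is of
second order in $p$. Hence $K=O(P^2)$ for small $P^2$.

Contract Eq.~(\ref{defK}) with $\epsilon_{\alpha\beta\tau\sigma}p_\tau$, and
let $\av{\ }$ denote the average over the directions of both $q$ and $p$. The
four planar graphs become equal, and so do the two crossed graphs:
\begin{equation}
-144P^2K=\int_l\av{\frac{4N_P}{D_0^2D_1D_2}+\frac{2N_X}{D_0D_1D_2D_3}} .
\label{sum}
\end{equation}
Here $N_P$ and $N_X$ are the traces
\[
\tr[\gamma_\mu L_1\gamma_\nu L_0\gamma_\alpha L_2\gamma_\beta L_0],\qquad
\tr[\gamma_\alpha L_2\gamma_\mu L_3\gamma_\beta L_1\gamma_\nu L_0]
\]
contracted with the two $\epsilon$ tensors. The logarithmic divergence of
each graph is proportional to $q\cdot p$ and averages to zero. So does the
contribution of a Pauli-Villars regulator. We may thus stay in four
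dimensions. We write
\begin{gather*}
\omega=q\cdot p,\qquad u=l\cdot q,\qquad v=l\cdot p,\qquad \Sigma=Q^2+P^2,\\
R=uv+P^2u+Q^2v+m^2\omega,\\
S=m^2(Q^2P^2+\omega^2)-P^2u^2-Q^2v^2+\omega uv .
\end{gather*}

For the planar graph we use
\[
\epsilon_{\mu\nu\tau\sigma}q_\tau\gamma_\mu L_1\gamma_\nu=
\pm\left\{2\left[(L_1\cdot q)\gamma_\sigma-L_{1\sigma}\,q\right]\gamma_5
+m[q,\gamma_\sigma]\right\}
\]
and the same identity for the gluon. The convention-dependent sign cancels in
the product, and the trace is
\begin{equation}
N_P/16=2S-D_0\,(2R+\omega\,L_1\cdot L_2).
\label{planar}
\end{equation}

For the crossed graph we hold $\bar l=l+(q+p)/2$ fixed. The reflections
$q\to-q$ and $p\to-p$ then permute the $D_i$. We write $\simeq$ between
numerators that have the same average over these reflections. The product of
$\epsilon$ tensors has six terms, which form one class of two and one class
of four under reflection. Using $\gamma_\mu L_i\gamma_\mu=-2L_i'$, with
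$L_i'=L_i+(0,m)$, we get
\[
N_X\simeq-8\omega\tr[L_2L_3'L_1L_0']-8\tr[L_2\,p\,L_3\,q\,L_1L_0'] .
\]
The second trace is simplified by $p\,L_3\,q=L_1L_3L_2-D_3L_0$. This gives
\begin{align}
N_X/32\simeq{}&\tfrac32m^2\omega^2
+D_3\left[D_0(D_0+u+v-\omega+m^2)+2uv-m^2\omega\right]\nonumber\\
&-D_1D_2(L_0\cdot L_3+m^2)-2{\cal G},
\label{crossed1}
\end{align}
where ${\cal G}$ is the Gram determinant of $L_0$, $q$ and $p$:
\[
{\cal G}=(Q^2P^2-\omega^2)(\bar D-\Sigma/4)
-P^2\bar u^2-Q^2\bar v^2+2\omega\bar u\bar v .
\]
The variables $\bar u=\bar l\cdot q$, $\bar v=\bar l\cdot p$, $\omega$ and
$\bar D$ are linear in the denominators:
\begin{align*}
4\bar u&=D_3+D_1-D_2-D_0,& 4\bar v&=D_3+D_2-D_1-D_0,\\
2\omega&=D_3+D_0-D_1-D_2,& 4\bar D&=D_3+D_0+D_1+D_2 .
\end{align*}
In a monomial that is invariant under the reflections, one factor $\bar u$,
$\bar v$, $\omega/2$ or $\bar D$ can therefore be replaced by $D_3$. Thus
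$\omega^2\simeq2\omega D_3$ and
\[
{\cal G}\simeq-\tfrac14Q^2P^2\Sigma
+D_3\left[\omega(u+v+\Sigma/2)-P^2u-Q^2v\right].
\]
We also reflect $q$ in the third term of Eq.~(\ref{crossed1}), which becomes
$-D_0D_3(D_0+u+v+\omega+m^2)$. Altogether,
\begin{equation}
N_X/32\simeq\tfrac12Q^2P^2\Sigma+D_3\left[2R-\omega(D_1+D_2)\right].
\label{crossed2}
\end{equation}

Each term is now at most logarithmically divergent, so we may shift back from
$\bar l$ to $l$. The terms in $R$ cancel between Eqs.~(\ref{planar}) and
(\ref{crossed2}). The terms $\omega/(D_0D_1)$ and $\omega/(D_0D_2)$ average
to zero. Since $2L_1\cdot L_2=D_1+D_2-\Sigma+2\omega$, Eq.~(\ref{sum})
becomes
\begin{equation}
-\frac94P^2K=\int_l\av{\frac{Q^2P^2\Sigma}{2D_0D_1D_2D_3}
+\frac{\omega(\Sigma/2-\omega)}{D_0D_1D_2}+\frac{2S}{D_0^2D_1D_2}} .
\label{cov}
\end{equation}

The angular averages can be done by the hyperspherical method \cite{lr}. Put
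$t=l^2$ and $A=t+m^2$, and define $X,Y\in(0,1)$ and $w$ by
\begin{equation}
t=Q^2X+\frac{m^2X}{1-X}=P^2Y+\frac{m^2Y}{1-Y},\qquad w=\frac{QP\,XY}{t} .
\label{XY}
\end{equation}
In terms of Chebyshev polynomials of the second kind,
\[
\frac1{D_1}=\frac Xt\sum_{n\ge0}\left(-\frac{QX}{\sqrt t}\right)^{n}
U_n(\hat l\cdot\hat q),
\]
and similarly for $D_2$. Orthogonality gives
\begin{equation}
\av{\frac{U_n(\hat q\cdot\hat p)}{D_1D_2}}=\frac{w^{n+1}}{(n+1)\,tQP},\qquad
\av{\frac{u^2}{D_1}}=\frac{Q^2X}{4}\left(1+\frac{Q^2X^2}{t}\right),
\end{equation}
and rotational invariance gives
$\av{\omega uv/(D_1D_2)}=\av{u^2/D_1}\av{v^2/D_2}/t$. In the term with four
propagators we use $1\simeq2D_3/\omega$, taken as a principal value. Since
$\av{U_{2j+1}(c)/c}=2(-1)^j$ for $c=\hat q\cdot\hat p$, the series sums to a
logarithm:
\begin{equation}
\Phi\equiv\frac{Q^2P^2}{2}\int_l\av{\frac1{D_0D_1D_2D_3}}
=\int_0^\infty\frac{dt}{A}\ln(1+w^2).
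\end{equation}
Collecting terms, we obtain the exact kernel
\begin{align}
K=-\frac{4}{9P^2}\int_0^\infty\frac{dt}{A}\bigg\{&
\Sigma\left[\ln(1+w^2)+\frac{w^2}{8}\right]
+\frac{QP\,w}{24A}\Big[54m^2-27t\nonumber\\
&-9Q^2X^2-9P^2Y^2+(t+2m^2)w^2\Big]\bigg\} .
\label{K}
\end{align}

The integral is symmetric between the photon and the gluon, so that
\begin{equation}
P^2K(Q^2,P^2)=Q^2K(P^2,Q^2).
\label{recip}
\end{equation}
For $m=0$ we have $X=\min(1,t/Q^2)$ and $Y=\min(1,t/P^2)$. With
$r=P^2/Q^2\le1$, Eq.~(\ref{K}) then gives
\begin{equation}
K_0(r)=\frac{13}{9}-\frac{19r}{81}-\frac49\left(1-\frac r6\right)\ln r
+\frac{4(1+r)}{9r}\Big[\ln r\,\ln(1+r)+\Li_2(-r)\Big].
\end{equation}
The value $K_0(0)=1$ is the anomaly. When $Q^2\to\infty$ at fixed $m$, the
difference $K-K_0$ comes from $t\ll Q^2$, where $X=t/Q^2$, and it integrates
to $-\lambda(P^2/m^2)$. Thus $K$ reduces to the bracket in Eq.~(\ref{old}).
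It follows from Eq.~(\ref{recip}) that $K$ falls as $1/P^2$ at large $P^2$.

\section{Extrinsic and intrinsic contributions}

When $m\gg\Lambda_{\rm QCD}$ the heavy loop can be expanded, at any $Q^2$, in
gauge invariant operators of the theory with $n_l$ massless flavors. The
leading spin-one operator is the singlet axial current, whose nucleon matrix
element is $g_A^{(0)}$. The next ones have dimension five. We call the two
contributions extrinsic and intrinsic. This division by dimension takes the
place of the division by wavefunction in \cite{bbs}.

The coefficient of the axial current is given by the forward amplitude on a
light quark of zero momentum \cite{glt}. Define $\tilde\gamma_\sigma$ by
$\gamma_{[\mu}\gamma_\tau\gamma_{\nu]}
=\epsilon_{\mu\nu\tau\sigma}\tilde\gamma_\sigma$. The Born amplitude for a
quark of unit charge is
$2\epsilon_{\mu\nu\tau\sigma}q_\tau\tilde\gamma_\sigma/Q^2$, and its
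projection is $3\tilde\gamma_\sigma$. In the same normalization the fusion
amplitude is
\[
-\frac{g^4C_FT_F}{16\pi^2}\int\frac{d^4p}{(2\pi)^4}\,
\Pi_{\mu\nu\alpha\beta}\,\frac{\gamma_\beta\,p\,\gamma_\alpha}{P^6} .
\]
By Eq.~(\ref{defK}) its projection is
$-36a^2C_FT_F\,\tilde\gamma_\sigma\int dP^2K/P^2$, where $a=\alpha_s/4\pi$.
At order $\alpha_s^2$, therefore,
\begin{equation}
\Gamma_h^{\rm ext}=-12\,C_FT_F\,a^2F(\rho)\,g_A^{(0)},\qquad
F(\rho)=\int_0^\infty\frac{dP^2}{P^2}\,K,\qquad \rho=\frac{Q^2}{m^2}.
\label{ext}
\end{equation}
This has the form of the virtuality integral of \cite{bbs}, with the spectrum
$d\Delta N/dP^2=3C_F\,a\,g_A^{(0)}/P^2$. With the kernel $K$ it is exact at
this order, and it converges at both ends without a cutoff.

The integral is evaluated in the Appendix. Put $\rho=4\sinh^2(\theta/2)$, so
that $\lambda\equiv\lambda(\rho)=\theta/\sinh\theta$. Then
\begin{equation}
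F(\rho)=\left(1+\frac{5\rho}{18}\right)\lambda-1
-\frac{2\rho\,\theta^2}{9(4+\rho)}-\frac29\,I
+\frac{\rho(1+\rho)}{9}\,I' ,
\label{F}
\end{equation}
where $I'=dI/d\rho$ and
\begin{align}
I&=\int_0^\theta d\phi\,(\theta-\phi)\,\phi^2\,
\frac{3-\cosh\phi}{\sinh^2\phi}=6\zeta_3+f(2\theta)-2f(\theta),
\label{I}\\
f(\theta)&=6\Li_3(e^{-\theta})+4\theta\Li_2(e^{-\theta})
-\theta^2\ln(1-e^{-\theta}).\nonumber
\end{align}
The function $I$ is the master integral of the two-loop photon self-energy
\cite{broadhurst}.

Because $K$ resolves the gluon virtuality, it also determines an infinite
class of higher orders. Consider a graph with $j$ closed quark loops. Each of
its $j+1$ quark lines must carry at least two gluon vertices, or the color
factor vanishes. The graph is thus at least of order $\alpha_s^{j+1}$. At
exactly this order there are no other vertices, and the quark lines are
joined in a ring. By Furry's theorem both photons are attached to the same
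loop. The other loops are then vacuum polarization insertions in the two
gluon propagators. Summing them, we obtain
\begin{equation}
\Gamma_h^{\rm ext}=-12\,C_FT_F\,g_A^{(0)}\sum_{j\ge1}j\,a^{j+1}
\int_0^\infty\frac{dP^2}{P^2}\left[\tfrac43T_FB(P^2)\right]^{j-1}K(Q^2,P^2)
+\dots
\label{allorders}
\end{equation}
with
\[
B=n_l\left(\ln\frac{P^2}{\mu^2}-\frac53\right)
+6\sum_{i}\int_0^1dy\,y(1-y)\ln\left[1+y(1-y)\frac{P^2}{m_i^2}\right].
\]
The sum in $B$ runs over all heavy flavors, including $h$. Their loops are
subtracted at $P^2=0$ because $a=a(\mu)$ is the $\overline{\rm MS}$ coupling
with $n_l$ flavors. The dots stand for terms with fewer quark loops at a
given order. The renormalization of $m$ and of the axial current affects only
those terms.

Every integral in Eq.~(\ref{allorders}) converges absolutely, and the series
is meant order by order. It gives the term $C_FT_F^j\alpha_s^{j+1}$ exactly,
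for every $j$ and all values of $Q^2$ and the heavy masses. The use of
virtuality distributions to sum bubble chains is familiar from
\cite{blm,neubert}. The new input here is the distribution (\ref{K}).

We turn to the intrinsic contribution. At order $\alpha_s$ the heavy loop
generates only gluonic operators. Those of dimension five contain two field
strengths and one derivative, so they are fixed, up to total derivatives, by
their forward two-gluon vertex. For an axial vector this vertex must be
proportional to $P^2\epsilon_{\alpha\beta\tau\sigma}p_\tau$. There is
therefore one operator, $\tilde G^a_{\sigma\nu}(D_\mu G_{\mu\nu})^a$, and its
coefficient is the slope of $K$ at $P^2=0$. We write
\begin{equation}
K=\frac{P^2}{6m^2}\,G(\rho)+O(P^4),\qquad
\Gamma_h^{\rm int}=G(\rho)\,\delta_h .
\label{int}
\end{equation}
Equation (\ref{old}) gives $G(\infty)=1$. Hence $\delta_h$ is the
$O(\alpha_s/m^2)$ term in the heavy quark axial charge of the nucleon. This
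is the quantity that was related in \cite{pst,fpg} to the singlet twist-four
matrix element $f_2$.

To find $G$ we set $m=1$ and insert $Y=(t/A)(1-P^2/A^2+\dots)$ in
Eq.~(\ref{K}):
\begin{align*}
G=-\frac{8\rho}{3}\int_0^\infty dt\,\bigg[&\frac{9X^2-3X}{8A^3}
+\frac{45X+\rho X^3}{24A^4}\\
&-\frac{45X+27\rho X^2-5\rho X^3+6\rho^2X^4}{12A^5}\bigg].
\end{align*}
An integration by parts turns each term into a Feynman parameter integral,
\[
\int_0^\infty dt\,\frac{X^k}{A^c}=\frac{k}{c-1}\int_0^1dX\,X^{k-1}
\left[\frac{1-X}{1+\rho X(1-X)}\right]^{c-1}.
\]
Let $z_n=\int_0^1dX\,[X(1-X)]^n=(n!)^2/(2n+1)!$. The coefficient of
$(-\rho)^{n+1}$ in $G$ is then
\[
\frac{n+1}{72}\Big[3(n^2-3n-16)z_n+(324+98n-7n^2)z_{n+1}
-10(n+2)(2n+9)z_{n+2}\Big].
\]
The recurrence $(4n+6)z_{n+1}=(n+1)z_n$ reduces this to a single term:
\begin{equation}
G=\sum_{j\ge2}(-\rho)^j\,z_j\,\frac{(j-1)(j+2)(19j+27)}{18(2j+3)} .
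\label{Gseries}
\end{equation}
The last factor equals $[76j^2+70j-149+15/(2j+3)]/144$. We sum the series
with
\begin{gather*}
\sum_{j\ge0}(-\rho)^jz_j=\lambda,\qquad
\sum_{j\ge0}\frac{(-\rho)^jz_j}{2j+3}=\lambda-\frac{4(1-\lambda)}\rho,\\
\rho(4+\rho)\lambda'=2-(2+\rho)\lambda .
\end{gather*}
With $\eta=4/(4+\rho)$ the result is
\begin{equation}
G(\rho)=1-\frac1{144}\left[41\eta-57\eta^2+(128+79\eta-57\eta^2)\lambda
+\frac{60(1-\lambda)}{\rho}\right].
\label{G}
\end{equation}
It holds for all $\rho>0$ by analytic continuation.

The limits of large and small $\rho$ provide checks. For large
$L=\ln\rho$, Eq.~(\ref{F}) gives
\begin{equation}
F\to F_{\rm as}=L-\tfrac59-\tfrac43\zeta_3 .
\label{Fas}
\end{equation}
With $C_F=4/3$ and $T_F=1/2$ this means that
\[
\Gamma_h^{\rm ext}\to\left(\frac{\alpha_s}{\pi}\right)^2
\left[\left(\frac14-\frac L2\right)
+\left(\frac1{36}+\frac23\zeta_3\right)\right]g_A^{(0)} .
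\]
The first term is the known matching coefficient of the heavy axial current
\cite{ck}. The second is the massless pure singlet coefficient for one flavor
\cite{larin}. Neither was used in our derivation.

The three-loop $n_l$ term involves the logarithmic moment
$F^{(1)}=\int(dP^2/P^2)\ln(P^2/m^2)K$. At large $\rho$ the regions $P\sim m$
and $P\sim Q$ separate, and $K$ can be replaced by $K_0-\lambda(P^2/m^2)$. We
map $P>Q$ onto $P<Q$ by Eq.~(\ref{recip}) and use
\begin{align*}
\int_0^1dr\left[\frac{K_0-1}{r}+K_0\right]&=\frac{13}{9}-\frac43\zeta_3,\\
\int_0^1dr\,\ln r\left[\frac{K_0-1}{r}-K_0\right]
&=\frac{127}{36}-\frac43\zeta_3,\\
\int_0^\infty d\sigma\,\sigma^{-1-s}\,[1-\lambda(\sigma)]
&=\frac1s-2+4s+O(s^2).
\end{align*}
This reproduces Eq.~(\ref{Fas}) without the Appendix, and it gives
\[
F^{(1)}\to\tfrac12L^2+\left(\tfrac{13}9-\tfrac43\zeta_3\right)L
-\tfrac{17}{36}-\tfrac43\zeta_3 .
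\]
At $\mu=Q$ the coefficient of $g_A^{(0)}$ in Eq.~(\ref{allorders}) then
contains $-\frac{256}{9}\zeta_3\,C_FT_F^2n_la^3$, which comes entirely from
the massless region. This agrees with the $\zeta_3n_f^2$ term of the massless
three-loop result, Eq.~(14) of \cite{lrv}.

For small $\rho$, Eqs.~(\ref{recip}) and (\ref{int}) give
$K\to Q^4G(P^2/m^2)/(6m^2P^2)$. The Mellin transform of
Eq.~(\ref{Gseries}) then yields
\begin{equation}
\int_0^\infty\frac{dP^2}{P^2}\left(\frac{m^2}{P^2}\right)^sK\to
\rho^2\,\frac{\pi s}{\sin\pi s}\,\frac{\Gamma(2+s)^2}{\Gamma(4+2s)}\,
\frac{(s+3)(19s+46)}{108(2s+5)} .
\label{mellin}
\end{equation}
The expansion in $s$ generates all the light flavor terms of
Eq.~(\ref{allorders}) in this limit. At $s=0$ we find $F\to23\rho^2/540$. The
same value follows from Eq.~(\ref{F}), with $I=\rho-13\rho^2/72+\dots$, after
the terms of order $1$ and $\rho$ cancel. This checks the calculations of $F$
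and $G$ against each other.

\section{Phenomenology and discussion}

Keeping the leading term of each kind, the heavy quark moment is
\begin{equation}
\Gamma_h(Q^2)=-\frac12\left(\frac{\alpha_s}{\pi}\right)^2F(\rho)\,g_A^{(0)}
+G(\rho)\,\delta_h .
\label{final}
\end{equation}
The corrections are of order $\alpha_s^3$, $\alpha_s^2/m^2$ and $1/m^4$, and
Eq.~(\ref{allorders}) supplies part of the first. The nucleon enters through
two matrix elements which can be determined in other ways. Neither the gluon
polarization $\Delta g$ nor its virtuality spectrum is needed as a separate
input.

The effective number of flavors of \cite{bbs} is the ratio of heavy to light
quark fusion, and its denominator needs an infrared cutoff. A definition
without a cutoff is obtained by comparing slopes. Each massless flavor
contributes $-12C_FT_Fa^2$ to the anomalous dimension of the singlet axial
current \cite{kodaira}. By Eq.~(\ref{ext}), a heavy flavor counts as
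$n_{\rm eff}=dF/d\ln Q^2$ massless ones. Differentiating Eq.~(\ref{F}), we
find
\begin{align}
n_{\rm eff}=\frac{1}{9(4+\rho)}\bigg[&(\rho^2+4\rho-6)\,\rho I'
+\frac{2(4-\rho-\rho^2)}{4+\rho}\,\theta^2\nonumber\\
&-2(\rho^2+2\rho+9)\lambda+18+5\rho\bigg].
\label{neff}
\end{align}
This starts as $23\rho^2/270$ and tends to one.

\begin{table}[ht]
\centering
\caption{Values of the closed forms (\ref{F}), (\ref{Fas}), (\ref{neff}) and
(\ref{G}).}
\label{tab}
\medskip
\begin{tabular}{crrcc}
\hline\hline
$Q^2/m^2$ & $F$ & $F_{\rm as}$ & $n_{\rm eff}$ & $G$\\
\hline
1  & 0.031 & $-2.16$ & 0.05 & 0.04\\
5  & 0.319 & $-0.55$ & 0.37 & 0.31\\
50 & 1.874 & $1.75$  & 0.89 & 0.83\\
\hline\hline
\end{tabular}
\end{table}

Some values are listed in Table \ref{tab}. For $m_c^2=2~{\rm GeV}^2$ the last
two rows correspond to $Q^2=10$ and $100~{\rm GeV}^2$. At $10~{\rm GeV}^2$
the asymptotic formula has the wrong sign, and the power correction has
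reached less than a third of its asymptotic size. As an illustration, take
$\alpha_s=0.3$ and $g_A^{(0)}=0.33$. The first term of Eq.~(\ref{final}) is
then $-0.0005$ at $10~{\rm GeV}^2$ and $-0.003$ at $100~{\rm GeV}^2$. The
second value is comparable to the model estimates of \cite{bbs}, which are
$-0.0024$ for extrinsic gluons and $-0.0044$ in total.

The kernel also tells us which gluon virtualities matter. For $Q^2\ll m^2$,
Eq.~(\ref{mellin}) gives the mean value of $\ln(P^2/m^2)$ as
$F^{(1)}/F=911/690$. The scale that absorbs the three-loop $n_l$ term
\cite{blm} is then $\mu^2=m^2e^{-239/690}$, or $\mu\approx0.84\,m$. Even for
a nearly real photon, the extrinsic moment comes from gluons whose virtuality
is set by the heavy quark mass. A complete three-loop prediction at finite
$Q^2/m^2$ still requires the terms with a single quark loop.

\section*{Appendix: The virtuality integral}

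We derive Eq.~(\ref{F}). Set $m=1$ and define
\begin{gather*}
\ell=\ln A,\qquad\bar X=1-X,\qquad z=X\bar X,\qquad\kappa=1-2X,\\
M=1+\rho z,\qquad N=1+\rho\bar X .
\end{gather*}
Then $A=M/\bar X$ and $t=XN/\bar X$. We first integrate Eq.~(\ref{K}) over
$P^2>\varepsilon$ at fixed $t$. The terms in $\ln\varepsilon$ add up to a
multiple of $K(Q^2,0)=0$, and we omit them. Since $P^2=t/Y-1/(1-Y)$ with
$0<Y<t/A$, the integrals are elementary:
\begin{align}
\int\frac{dP^2}{P^2}\,\frac Yt&=\frac{1+2\ell}{A}-\frac\ell t,&
\int\frac{dP^2}{P^2}\,\frac{Y^2}{t^2}
&=\frac{4\ell-1}{2A^2}-\frac1A+\frac{t-\ell}{t^2},\nonumber\\
\int dP^2\,Y^2&=2(t-\ell),&
\int dP^2\,Y^3&=\frac{3t(t+2)}{2A}-3\ell .
\label{Pint}
\end{align}

For the term $\Sigma\Phi$ we use the triangle rule \cite{ct} in differential
form. We have $p\cdot\partial_pD_2=D_2+P^2-D_0$ and
$p\cdot\partial_pD_3=D_3+P^2-D_1$. The reflection symmetry then gives
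\begin{equation}
\left(\partial_{P^2}-\tfrac14\partial_{m^2}\right)\Phi
=\frac{Q^2}{2}\int_l\av{\frac1{D_0D_1^2D_2}}
=\frac\rho2\int_0^1dX\,\frac{X}{M}\,\frac Yt .
\label{pde}
\end{equation}
In the last step we used
$t\,dt\av{D_1^{-2}}=-dt\,\partial_{m^2}X=X\,dX/\bar X$. Define
$I(\rho)=2\int dP^2\,\Phi/P^2$. We exchange $q$ and $p$ in the first equality
of Eq.~(\ref{pde}), integrate with $dP^2/P^2$, and use
$\int dP^2\av{D_2^{-2}}=\ell/t$. This gives
\begin{equation}
\left(1+\frac\rho4\right)I'=J\equiv\int_0^\infty dt\,\frac{X\ell}{tA} .
\label{J}
\end{equation}

The integral $\int dP^2\,\Phi/P^4$ follows from Eqs.~(\ref{Pint}) and
(\ref{pde}) after an integration by parts, whose boundary term is
$\lim_{P\to0}\Phi/P^2=(\rho/2)\int dX\,z/M^2$. Adding the other terms of
Eq.~(\ref{K}), we obtain
\begin{align}
-\frac94F={}&\frac I2-\frac{\rho^2I'}{8}+\frac{\rho^2}{2}\int_0^1dX
\left[\frac{2(1+\ell)z}{M^2}-\ell\left(\frac1N-\frac XM\right)\right]
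\nonumber\\
&+\frac\rho8\int_0^\infty dt\left\{
\frac{[-9X+(\rho+2)X^2-\rho X^3]\,\ell}{tA}
-\sum_{n=1}^3X^n\frac{d\Psi_n}{dt}\right\},
\label{step}
\end{align}
where
\begin{align*}
\Psi_1&=\frac{27\ell+99/4}{A^2}-\frac{27}{2A},\\
\Psi_2&=\rho\left[\frac{\ell+1/4}{A^2}-\frac1A\right]-(\rho+2)\frac\ell t,\\
\Psi_3&=\rho\left[-\frac{3\ell+11/4}{A^2}-\frac{2\ell}{A}+\frac{3\ell}{t}
+\frac{t-\ell}{t^2}\right].
\end{align*}
By Eq.~(\ref{XY}) the cubic polynomial in Eq.~(\ref{step}) equals
$(t-1)z-8X$. We integrate the $\Psi_n$ terms by parts, with no boundary
terms, and change variable from $t$ to $X$:
\begin{equation}
-\frac94F=\frac I2-\frac{\rho^2I'}{8}-\rho J
+\frac\rho8\int_0^1dX\,(E_0+\ell E_1).
\label{step2}
\end{equation}
With $V=z(9\kappa+25)/(2M)$ the two rational functions are
\begin{align*}
E_0&=\frac{99\bar X^2}{4M^2}-\frac{27\bar X}{2M}
+\rho z\left[\frac{32+2\bar X-33z}{4M^2}-\frac2M+\frac3N\right],\\
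E_1&=\frac{dV}{dX}+\frac{12+2\rho}{M}
-(4+2\rho)\left(\frac\kappa M+\frac2N\right)-\kappa
+\frac3\rho\left(1-\frac1{N^2}\right).
\end{align*}

Let $n_1=\int dX/N$. We use integration by parts, the symmetry
$X\leftrightarrow\bar X$, and the identities
\[
\frac{d}{dX}\,\frac{z\kappa}{M}=\frac{1-6z-2\rho z^2}{M^2},\qquad
\frac{\bar X}{MN}=\frac1N-\frac XM .
\]
They give
\begin{align*}
\int dX\,E_0&=\frac{7\lambda-1}{2}+\frac3\rho\left[1-(1+\rho)n_1\right],&
\int dX\,\ell\kappa&=-\frac12,\\
\int\ell\,dV&=-\frac{17\lambda}{2}+\frac{18(1-\lambda)}{\rho},&
\int dX\,\ell\left(1-\frac1{N^2}\right)&=(1+\rho)n_1-1 .
\end{align*}
Differentiation in $\rho$ shows that $\int(dX/X)\ln M=\theta^2/2$. Hence
$\int\ell\,d\ln M=-\theta^2/2$ and $\int\ell\,d\ln X=\theta^2/2+\zeta_2$.
Since $t/A=XN/M$ and $\int\ell\,d\ln(t/A)=\zeta_2$, it follows that
\[
\int dX\,\frac{\ell\kappa}{M}=-\frac{\theta^2}{2\rho},\qquad
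\int dX\,\frac\ell N=\frac{\theta^2}{\rho}.
\]
The last integral needed is $H=\int dX\,\ell/M$. The identity
\[
X\,d\ln\frac tA=\left[\frac{4+\rho-\rho\kappa}{2M}
-\frac{1+\rho}{N}\right]dX
\]
relates it to $J$, and Eq.~(\ref{J}) gives
\begin{equation}
H=\frac{I'}{2}+\frac{(4+3\rho)\,\theta^2}{2\rho(4+\rho)} .
\label{H}
\end{equation}
The terms in $n_1$ cancel, leaving
\[
\rho\int_0^1dX\,(E_0+\ell E_1)=18-(18+5\rho)\lambda+2\rho(6+\rho)H
-3(2+\rho)\theta^2 .
\]
Substitution in Eq.~(\ref{step2}) gives Eq.~(\ref{F}).

It remains to identify $I$. In $H$ we put
$\tanh(\phi/2)=\kappa\tanh(\theta/2)$, with $|\phi|<\theta$. Then
\[
\frac{|dX|}{M}=\frac{d\phi}{2\sinh\theta},\qquad
A=\frac{\cosh(\theta/2)\sinh\theta}{\cosh(\phi/2)\sinh[(\theta+\phi)/2]},
\]
and so
\[
\frac{d}{d\theta}\,(H\sinh\theta)
=\frac{\theta\,(3\cosh\theta-1)}{2\sinh\theta} .
\]
By Eq.~(\ref{H}) this is equivalent to
$d^2I/d\theta^2=\theta^2(3-\cosh\theta)/\sinh^2\theta$. Both $I$ and
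$dI/d\theta$ vanish at $\theta=0$, which gives the integral in
Eq.~(\ref{I}). Its polylogarithmic form follows from $f(0)=6\zeta_3$ and
$d^2f/d\theta^2=\theta^2/[4\sinh^2(\theta/2)]$.

\begin{thebibliography}{99}

\bibitem{anomaly}
A. V. Efremov and O. V. Teryaev, JINR Report E2-88-287 (1988);
G. Altarelli and G. G. Ross, Phys. Lett. {\bf B212} (1988) 391;
R. D. Carlitz, J. C. Collins, and A. H. Mueller, Phys. Lett. {\bf B214}
(1988) 229.

\bibitem{bnt}
S. D. Bass, N. N. Nikolaev, and A. W. Thomas, Adelaide preprint ADP-133-T80
(1990).

\bibitem{bbs}
S. D. Bass, S. J. Brodsky, and I. Schmidt, hep-ph/9901244.

\bibitem{larin}
S. A. Larin, Phys. Lett. {\bf B334} (1994) 192, hep-ph/9403383.

\bibitem{lrv}
S. A. Larin, T. van Ritbergen, and J. A. M. Vermaseren, Phys. Lett.
{\bf B404} (1997) 153, hep-ph/9702435.

\bibitem{manohar}
D. B. Kaplan and A. V. Manohar, Nucl. Phys. {\bf B310} (1988) 527;
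A. V. Manohar, Phys. Lett. {\bf B242} (1990) 94.

\bibitem{ck}
K. G. Chetyrkin and J. H. K\"uhn, Z. Phys. {\bf C60} (1993) 497. For the
coefficient in the scheme of \cite{larin} see Eq.~(2.16) of W.-L. Ju and
M. Sch\"onherr, arXiv:2106.11260.

\bibitem{bcst}
S. D. Bass, R. J. Crewther, F. M. Steffens, and A. W. Thomas, hep-ph/9701213;
Phys. Rev. {\bf D66} (2002) 031901.

\bibitem{hs}
F. Hekhorn and M. Stratmann, Phys. Rev. {\bf D98} (2018) 014018.

\bibitem{brs}
J. Bl\"umlein, C. Raab, and K. Sch\"onwald, arXiv:1904.08911.

\bibitem{bfd}
J. Bl\"umlein, G. Falcioni, and A. De Freitas, arXiv:1605.05541.

\bibitem{kms}
M. Klann, S.-O. Moch, and K. Sch\"onwald, arXiv:2602.04455.

\bibitem{three}
J. Ablinger et al., arXiv:1912.02536; arXiv:2602.10334.

\bibitem{twomass}
J. Ablinger et al., arXiv:1911.11630.

\bibitem{pst}
M. V. Polyakov, A. Sch\"afer, and O. V. Teryaev, hep-ph/9812393.

\bibitem{fpg}
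M. Franz, M. V. Polyakov, and K. Goeke, hep-ph/0002240.

\bibitem{eic}
F. Hekhorn et al., Eur. Phys. J. {\bf C84} (2024) 189.

\bibitem{nachtmann}
S. Wandzura, Nucl. Phys. {\bf B122} (1977) 412;
S. Matsuda and T. Uematsu, Nucl. Phys. {\bf B168} (1980) 181. We use the form
given by M. Osipenko et al., hep-ph/0404195.

\bibitem{lr}
M. J. Levine and R. Roskies, Phys. Rev. {\bf D9} (1974) 421.

\bibitem{glt}
S. G. Gorishny, S. A. Larin, and F. V. Tkachov, Phys. Lett. {\bf B124} (1983)
217.

\bibitem{broadhurst}
D. J. Broadhurst, Z. Phys. {\bf C47} (1990) 115;
D. J. Broadhurst, J. Fleischer, and O. V. Tarasov, hep-ph/9304303.

\bibitem{blm}
S. J. Brodsky, G. P. Lepage, and P. B. Mackenzie, Phys. Rev. {\bf D28} (1983)
228.

\bibitem{neubert}
M. Neubert, Phys. Rev. {\bf D51} (1995) 5924.

\bibitem{kodaira}
J. Kodaira, Nucl. Phys. {\bf B165} (1980) 129.

\bibitem{ct}
K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. {\bf B192} (1981) 159.

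\end{thebibliography}
\end{document}
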